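# Exact Likelihood Inference for ARFIMA Processes without Root Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit distribution of the exact maximum likelihood estimator of the ARFIMA memory parameter $d$ when the likelihood is maximized over all stationary and invertible ARMA coefficients, instead of a compact subset. The true $d$ may be non-stationary or non-invertible, the errors need only four moments, and the two orders satisfy the classical condition that they are not both too large. The estimator is in general inconsistent. Its error converges to an integer-valued random variable, whose law we identify, and this gives a necessary and sufficient condition for consistency. For example, an ARFIMA$(1,d,0)$ model fitted to white noise returns $d\approx-1$ with limiting probability above $0.2$. Overdifferencing can create the same failure. We then show that a logarithmic penalty or a smooth prior restores the classical normal limit, and we construct likelihood ratio confidence sets that remain valid near the competing parameter values.

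*MOS subject classification:* 62M10, 62F12

## 1 Introduction

A time series follows an ARFIMA$(p,d,q)$ model if its deviations from a mean function satisfy
$$\phi(B)(1-B)^d(y_t-\mu_t)=\sigma\,\theta(B)\varepsilon_t,$$
where $B$ is the shift, $\phi$ and $\theta$ are polynomials of degrees at most $p$ and $q$ with constant term one, and $\varepsilon_t$ is white noise (Granger and Joyeux, 1980; Hosking, 1981). The memory parameter $d$ decides whether the series is stationary and whether it reverts to its mean. It is routinely estimated by maximizing the exact Gaussian likelihood (Sowell, 1992). Griffin, Samorodnitsky and Matteson (2020) made this possible on any range $d<\bar d$ by differencing the data and allowing the differences to be non-invertible.

They also met a difficulty. For one classical data set, the estimate of $d$ in an ARFIMA$(0,d,1)$ model moved from $0.502$ to $1.314$ when $\bar d$ was raised by one. They traced this to the fact that a factor $1-B$ can be placed either in the fractional difference or in $\theta$. The autoregressive version of this ambiguity underlies the disagreement over whether volatility has long memory or is rough. Shi and Yu (2023) documented it in finite samples. Li, Phillips, Shi and Yu (2025) showed that the two explanations are nearly observationally equivalent and proposed identification-robust confidence sets.

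Existing asymptotic theory avoids the ambiguity. Dahlhaus (1989) proved asymptotic normality of the exact estimator under long memory, and Lieberman, Rosemarin and Rousseau (2012) and Takabatake, Yu and Zhang (2025) extended it to all stationary values of $d$. These results are for Gaussian data. Hualde and Robinson (2011) treated the conditional sum-of-squares estimator for non-Gaussian data and arbitrary ranges of $d$, provided that $p$ and $q$ are not both too large. In all of this work the admissible roots of $\phi$ and $\theta$ stay a fixed distance from the unit circle. Davis and Dunsmuir (1996) and Davis and Song (2011) allowed moving average unit roots, but had no memory parameter to estimate. None of these results says whether the unrestricted estimator of $d$ is consistent when the true roots are far from the unit circle.

This paper answers that question. If the model has a redundant coefficient, a spare root can settle within $O(1/n)$ of one while $d$ shifts by an integer. The resulting mode of the likelihood is higher than the correct mode with a probability that converges to a number strictly between zero and one. We determine this probability and show that integer shifts are the only way in which the estimator fails. When the orders are exact, our result gives the extension of Lieberman et al. (2012) to non-Gaussian ARFIMA processes that Griffin et al. (2020) asked for.

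Section 2 states the limit theory and three remedies. Section 3 considers white noise, the data set mentioned above, and order selection. Proofs are in the Appendix. Their main ingredient is a bound on the likelihood that holds uniformly up to the unit circle.

## 2 Methodology

### 2.1 Relating Near Unit Roots to Integer Shifts Given $\bar d$

Fix an integer $m\ge0$ and finite bounds $\underline d<\bar d\le m+1/2$. We observe the differences $x_t=(1-B)^my_t$ for $t=1,\dots,n$. Their mean $\mu^{(m)}_t$ is an unknown polynomial of degree less than $\ell$, where $\ell=0$ means that it vanishes.

Let $\Theta$ consist of all $\vartheta=(\sigma^2,d,\phi,\theta)$ such that $\sigma>0$, $\underline d<d<\bar d$, and $\phi$ and $\theta$ have no zeros in the closed unit disc. Writing $z=e^{i\lambda}$, put
$$f_\vartheta(\lambda)=\sigma^2|1-z|^{-2(d-m)}|\theta(z)/\phi(z)|^2 .$$
Let $l_n(\vartheta)$ be the exact Gaussian log-likelihood of $x_1,\dots,x_n$ under the spectral density $f_\vartheta/2\pi$, with the mean profiled out. The supremum over $\Theta$ need not be attained. A *maximizer* will therefore mean any estimator that comes within $o_p(1)$ of it, and $\hat d$ denotes the memory parameter of a maximizer.

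We make three assumptions.

**(A1)** $x_t=\mu_t^{(m)}+\psi_0(B)\varepsilon_t$, where $\psi_0(z)=\sigma_0(1-z)^{-\delta}\theta_0(z)/\phi_0(z)$, $\delta=d_0-m$ and $\underline d<d_0<\bar d$. The polynomials $\phi_0,\theta_0$ are coprime, have exact degrees $p_0,q_0$, and have no zeros in the closed unit disc. The $\varepsilon_t$ are i.i.d. with mean zero, variance one and a finite fourth moment.

**(A2)** $p\ge p_0$ and $q\ge q_0$, with equality in at least one case.

**(A3)** Neither $\underline d$ nor $\bar d$ equals $d_0+k$ for an integer $k$ with $p_0-p\le k\le q-q_0$.

Assumption (A2) is the usual identifiability condition. Let $J=(p-p_0)+(q-q_0)$ be the number of redundant coefficients, and let
$$\mathcal K=\{k\in\mathbb Z:\ p_0-p\le k\le q-q_0,\ \ \underline d<d_0+k<\bar d\}.$$
For $k\in\mathcal K$, the *alias* $\vartheta_k$ is obtained from the true parameter $\vartheta_0$ by replacing $d_0$ with $d_0+k$ and multiplying $\theta_0$ (if $k>0$) or $\phi_0$ (if $k<0$) by $(1-z)^{|k|}$. For $k\ne0$ it lies on the boundary of $\Theta$, and it has the true spectral density $f_0=|\psi_0|^2$.

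Near $\vartheta_k$, the affected polynomial has a factor $\prod_{j=1}^{|k|}(1-\alpha_jz)$ with each $\alpha_j$ close to one. Put $c_j=2(1-\alpha_j)/(1+\alpha_j)$. The vector $c$ belongs to the set $\mathcal C_k$ of conjugation-invariant $|k|$-tuples with positive real parts. With $\nu=2\tan(\lambda/2)$ we have
$$\frac{1-\alpha_jz}{1-z}=\frac{1+\alpha_j}2\Big(1+\frac{ic_j}{\nu}\Big).$$
Absorbing the constants into $\sigma^2$ gives the exact factorization
$$\frac{f_\vartheta}{f_0}=g_\beta(\lambda)\,\rho_c(\nu),\qquad \rho_c(\nu)=\prod_{j=1}^{|k|}\Big(1+\frac{c_j^2}{\nu^2}\Big)^{\operatorname{sgn}k}.\tag{1}$$
Here $g_\beta f_0$ belongs to the *reduced model*, in which the affected order is lowered by $|k|$ and the memory parameter is $d-k$. The vector $\beta$ is the deviation of the reduced parameter from the truth, with the variance on the log scale. We use $(\beta,c)$ as coordinates near $\vartheta_k$ and write $|c|=\max_j|c_j|$.

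### 2.2 Limit Distribution of the Estimator

The second factor in (1) has a continuous-time limit. Let $V_\delta$ be the closure in $L^2(\mathbb R,d\omega/2\pi)$ of the functions
$$(-i\omega)^{-\delta}\,\hat a(\omega),\qquad \hat a(\omega)=\int_0^1a(t)e^{i\omega t}dt,\qquad a\in C_c^\infty(0,1)\ \text{real}.$$
We regard it as a real Hilbert space. It contains $V_{\delta-\ell}$. Let $R_c$ and $R_c^\circ$ be the operators on $V_\delta$ and $V_{\delta-\ell}$ with quadratic form $\int\rho_c|u|^2d\omega/2\pi$. They differ from the identity by trace class operators (Appendix D). With $\xi_\infty$ a Gaussian white noise on $V_{\delta-\ell}$, define
$$2\Lambda_k(c)=-\log\det R_c-\big\langle\xi_\infty,\{(R_c^\circ)^{-1}-I\}\xi_\infty\big\rangle,\qquad D_k=2\sup_{c\in\mathcal C_k}\Lambda_k(c),\qquad D_0=0 .$$
When $\ell=0$, $\Lambda_k(c)$ is the log-likelihood ratio between Gaussian noises on $[0,1]$ with spectra $\rho_c|\omega|^{-2\delta}$ and $|\omega|^{-2\delta}$.

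Let $Z_0,\dots,Z_J$ be independent standard normal variables, independent of $\xi_\infty$. Define $v_0,\dots,v_J\ge0$ by requiring $v_0^2+\dots+v_j^2$ to be the entry for $d$ of the inverse Gaussian Fisher information in the model with $j$ redundant coefficients.

**Theorem 2.1.** *Assume (A1)–(A3). Each $D_k$, $k\in\mathcal K$, is finite and*
$$k^*=\operatorname*{arg\,max}_{k\in\mathcal K}\Big\{D_k+\sum_{i=1}^{J-|k|}Z_i^2\Big\}$$
*is unique, almost surely. If $\hat k$ is the integer nearest to $\hat d-d_0$, then*
$$\Big(\hat k,\ \sqrt n\,(\hat d-d_0-\hat k)\Big)\ \Rightarrow\ \Big(k^*,\ \sum_{i=0}^{J-|k^*|}v_iZ_i\Big).$$
*We always have $P(k^*=0)>0$, and $P(|k^*|=1)>0$ whenever $\mathcal K\ne\{0\}$. Hence $\hat d$ is consistent if and only if $\mathcal K=\{0\}$, in which case it has the classical normal limit.*

The formula describes a competition. Each spare root can fit noise in the ordinary way and gain a $\chi^2_1$ variable, or it can move to one and fit noise at frequencies of order $1/n$. The law of $k^*$ depends only on $\mathcal K$, $d_0-m$ and $\ell$. It does not involve the true ARMA coefficients or the error distribution.

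In particular, one redundant autoregressive coefficient destroys consistency if $\underline d<d_0-1$, and one redundant moving average coefficient does so if $\bar d>d_0+1$.

### 2.3 Restoring Valid Inference

The spurious modes are as high as the correct one but much narrower, and $\phi(1)\theta(1)$ nearly vanishes on them. Either fact can be used to discard them. Penalizing the logarithm of a quantity that vanishes on the boundary is familiar from variance components (Chung et al., 2013).

One may instead want to retain every plausible mode. Let $l_n^*(d)$ be the profile log-likelihood of $d$, and define
$$\mathcal S_n=\Big\{d:\ 2\sup_{|d'-d|\le1/2}l_n^*(d')-2l_n^*(d)\le\chi^2_{1,1-\alpha},\quad \sup l_n^*-l_n^*(d)\le\log n\Big\}.$$
Let $\mathcal F$ be the Gaussian Fisher information per observation for $(d,\phi,\theta)$ at the truth.

**Theorem 2.2.** *Assume (A1)–(A3).*

*(a) Any maximizer over $\Theta$ of $l_n+\log\{\phi(1)\theta(1)\}$ satisfies*
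$$\sqrt n\,(\tilde d-d_0,\ \tilde\phi-\phi_0,\ \tilde\theta-\theta_0)\Rightarrow N(0,\mathcal F^{-1}).$$

*(b) Take a bounded prior density on $\Theta$ that extends continuously and positively to the aliases, and form the posterior from $e^{l_n}$. For each $k\in\mathcal K$, the posterior probability of $|d-d_0-k|<1/2$ is of exact order $n^{-k^2/2}$ in probability. The posterior of $(d,\phi,\theta)$ is within $o_p(1)$ in total variation of $N\{(\tilde d,\tilde\phi,\tilde\theta),\mathcal F^{-1}/n\}$.*

*(c) The set $\mathcal S_n$ lies within $O_p(n^{-1/2})$ of $d_0+\mathcal K$, and $P(d_0\in\mathcal S_n)\to1-\alpha$. For Gaussian errors, its coverage also tends to $1-\alpha$ along every sequence of true parameters with coordinates $(t/\sqrt n,c/n)$ at an alias, where $t$ and $c\in\mathcal C_k$ are fixed. These sequences are contiguous to $\vartheta_0$.*

For Gaussian data, the penalized estimator and the posterior median are thus efficient at each fixed parameter. If $\mathcal K\ne\{0\}$, contiguity implies that no estimator of $d$ is consistent along all the sequences in (c). Those sequences include both sides of the long memory versus roughness question, and $\mathcal S_n$ is valid on both with the ordinary critical value.

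## 3 Applications

### 3.1 White Noise

Fit an ARFIMA$(1,d,0)$ model to white noise, with $m=\ell=0$ and $\underline d<-1$. Then $\mathcal K=\{-1,0\}$, and $\hat d$ is near $-1$ with limiting probability $P(Z_1^2<D_{-1})$.

Here $V_0$ is $L^2[0,1]$ and $I-R_c$ has kernel $(c/2)e^{-c|s-t|}$. Its eigenvalues are $c^2/(c^2+w_j^2)$, where $w_1<w_2<\cdots$ are the positive zeros of
$$\{\cos(w/2)-(w/c)\sin(w/2)\}\{\cos(w/2)+(c/w)\sin(w/2)\}.$$
The product expansion of this function gives, with $a_j=c^2/w_j^2$ and independent standard normal $X_j$,
$$2\Lambda_{-1}(c)=c-\log(1+c/2)-\sum_ja_jX_j^2,\qquad \sum_ja_j=\frac{c+c^2+c^3/6}{2+c}.$$

Take $c=4$, so that $3.44<a_1<3.46$ and $\sum_ja_j=46/9$. The variable $U=(4-\log3-\sum_{j\ge2}a_jX_j^2)_+$ is at most $2.902$ and has mean at least $1.229$. Jensen's inequality on the ellipse gives
$$P(Z_1^2+a_1X_1^2<u)\ge\frac{u}{2\sqrt{a_1}}\,e^{-u(1+1/a_1)/8}.$$
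Setting $u=U$ and taking expectations shows that $P(Z_1^2<D_{-1})>0.2$. Asymptotically, more than one fit in five reports a near unit root with strongly antipersistent errors.

Now fit an ARFIMA$(0,d,1)$ model, again with $\ell=0$. For $m=0$ and $\bar d=0.5$ the estimator is consistent. For $m=1$ and $\bar d=1.5$ it is not, and
$$2\Lambda_1(c)=\sum_{j\ge1}\Big\{\frac{c^2X_j^2}{\pi^2j^2+c^2}-\log\Big(1+\frac{c^2}{\pi^2j^2}\Big)\Big\}$$
is the limit process of Davis and Dunsmuir (1996).

### 3.2 Chemical Process Concentration

For Series A, Griffin et al. (2020) report $(\hat d,\hat\theta_1)=(0.419,-0.037)$, $(0.502,-0.117)$ and $(1.314,-0.923)$ for $\bar d=0.5$, $1.5$ and $2.5$. If the series is fractional noise with $d_0$ near $0.4$, the last estimate lies in the mode belonging to $k=1$. By Theorem 2.1, the chance of selecting that mode would not vanish with a longer record. By Theorem 2.2, a penalty or a prior makes it vanish however large $\bar d$ is chosen.

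### 3.3 Order Selection

Redundant coefficients arise whenever orders are chosen from the data.

**Proposition 3.1.** *Assume (A1) and $\underline d<d_0-1$. Let $q=q_0$ and select $p$ from $\{0,\dots,p_{\max}\}$, where $p_{\max}>p_0$ satisfies (A3). BIC selects $p_0$ with probability tending to one. After selection by AIC, the estimator of $d$ is inconsistent.*

Outside (A2), a second redundant coefficient can undo the effect of the first.

**Proposition 3.2.** *Assume (A1) and (A3). If $p=p_0+1$ and $q=q_0+1$, then $\hat d$ is consistent.*

## 4 Conclusion

The root restrictions in the asymptotic theory of ARFIMA estimation cannot simply be dropped. Without them, maximum likelihood misses $d$ by an integer with positive limiting probability, exactly when a spare root can absorb the shift. Penalizing or integrating the likelihood removes the error.

Some questions remain. We have kept $\underline d$ and $\bar d$ fixed and excluded aliases that fall exactly on these bounds. Theorem 2.2(c) covers contiguous sequences, and we have not proved uniformity over all of $\Theta$. When both orders are too large, Proposition B.1 still shows that $\hat d-d_0$ approaches the integers, but we have determined which integer only in the case of Proposition 3.2.

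## Appendix A. A Variational Bound for the Likelihood

An integral without a differential is over $[-\pi,\pi]$ with respect to $d\lambda/2\pi$. We work in the real Hilbert space of square integrable functions with real Fourier coefficients. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

Let $\mathcal P_n$ be the real polynomials of degree less than $n$. Let $P_n$ and $P_n^\circ$ project onto
$$\mathcal V_n=\psi_0\mathcal P_n\qquad\text{and}\qquad \mathcal V_n^\circ=\psi_0(1-z)^\ell\mathcal P_{n-\ell}.$$
Define the random vector $\xi\in\mathcal V_n$ by $\langle\xi,u\rangle=\sum_ju_j\varepsilon_{n-j}$ for $u=\sum_ju_jz^j\in\mathcal V_n$. If $u=\psi_0a$, this equals $\sum_ja_j(x_{n-j}-\mu^{(m)}_{n-j})$. The coefficients $a_j$ annihilate all admissible means exactly when $u\in\mathcal V_n^\circ$.

For an even real function $G$, let $T(G)$ be the operator on $\mathcal V_n$ with quadratic form $\int G|u|^2$. With $r=f_\vartheta/f_0$ and $L_n=l_n(\vartheta)-l_n(\vartheta_0)$, we then have
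$$-2L_n=\log\det T(r)+Q(r)-\|P_n^\circ\xi\|^2,\qquad Q(r)=\max_{u\in\mathcal V_n^\circ}\Big\{2\langle\xi,u\rangle-\int r|u|^2\Big\}.\tag{2}$$
Independence and the fourth moment give, for every nonrandom operator $A$,
$$\mathbb E\langle\xi,A\xi\rangle=\operatorname{tr}A,\qquad \operatorname{Var}\langle\xi,A\xi\rangle\le C\|A\|_2^2.\tag{3}$$
Let $K_n=\sum_j|e_j|^2$, where $(e_j)$ is any orthonormal basis of $\mathcal V_n$. Then $\operatorname{tr}T(G)=\int GK_n$ and $\|T(G)\|_2^2\le\int G^2K_n$. Jensen's inequality, applied to each eigenvector of $T(r)$, gives
$$\log\det T(r)\ge\int K_n\log r.\tag{4}$$

The next lemma uses the standard localization method for Christoffel functions; see Máté, Nevai and Totik (1991).

**Lemma A.1.** *We have $K_n(\lambda)\le Cn\min(1,n|\lambda|)^{-2\delta}$, and $K_n(\lambda)/n\to1$ uniformly as $n|\lambda|\to\infty$.*

*Proof.* The value $K_n(\lambda)$ is the maximum of $f_0(\lambda)|a(z)|^2/\int|a|^2f_0$ over complex polynomials $a$ of degree less than $n$. Fix an integer $b\ge\max(1,|\delta|)$ and put
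$$E_N(w)=N^{-1}\sum_{j<N}w^j,\qquad S(w)=\Big(\frac{1-w}{1-z}\Big)^bE_N(w/z)^{2b}.$$
Then $S(z)=1$ and $\deg S\le2bN$. If $e^{it}$ is at circular distance $x|\lambda|$ from $z$, then
$$|S(e^{it})|^2\{f_0(t)/f_0(\lambda)\}^{\pm1}\le C(1+x)^{4b}\min\{1,\pi/(Nx|\lambda|)\}^{4b}.$$
For small $x$ the left side is also at most $1+Cx$. Its supremum $\Omega$, over $t$ and both signs, is therefore bounded when $N|\lambda|$ is bounded below, and it tends to one as $N|\lambda|\to\infty$.

The inequality $|a(z)|^2\le(n+2bN)\int|aS|^2$ and the test polynomial $E_{n-2bN}(w/z)S(w)$ give
$$(n-2bN)/\Omega\le K_n(\lambda)\le(n+2bN)\,\Omega.$$
Taking $N=\lceil\eta n\rceil$ with $\eta$ small proves the limit. It also proves the bound for $n|\lambda|\ge1/(2b+2)$.

If $\int|a|^2f_0=1$, it follows that $|aE_n^b|^2\le Cn^{1-2\delta}$ on that range. Since $aE_n^b$ has degree at most $(b+1)n$, Bernstein's inequality extends this bound to the whole circle, with a larger constant. Finally, $|E_n|\ge1/2$ for $n|\lambda|\le1$. ∎

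Put $\delta_+=\max(\delta,0)$, $\iota=\min(1,1-2\delta)/10$ and $e(\lambda)=|\lambda/\pi|^{-\iota}$. Lemma A.1 gives
$$K_n(\lambda)/n\le C\{1+(|\lambda|/\kappa)^{-2\delta_+}\}\qquad(1/n\le\kappa\le1).\tag{5}$$
If $|G|\le Ce$, then splitting at $|\lambda|=1/n$ and using dominated convergence show that
$$\|T(G)\|\le Cn^\iota,\qquad n^{-1}\int G^jK_n\to\int G^j\quad(j=1,2).\tag{6}$$

**Lemma A.2.** *Let $\mathcal D$ be a positive even trigonometric polynomial of degree at most $N$, and let $\xi'$ be the projection of $\xi$ on $\mathcal V'=z^N\mathcal D\,\mathcal V^\circ_{n-2N}$. Let $W$ be any real even trigonometric polynomial of degree at most $N$ divided by $\mathcal D$, and put $\Psi=2W-rW^2-1$. Then*
$$Q(r)-\|P_n^\circ\xi\|^2\ge\int\Psi|\xi'|^2+2\langle\xi-\xi',W\xi'\rangle-\|\xi-\xi'\|^2 .$$
*Moreover $\mathbb E|\xi'(\lambda)|^2\le K_n(\lambda)$ and $\mathbb E\|\xi-\xi'\|^2=2N+\ell$. For nonrandom even $G$,*
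$$\mathbb E|\langle\xi-\xi',G\xi'\rangle|\le C_N\sup|G|,\qquad \mathbb E\Big|\int G(|\xi'|^2-K_n)\Big|\le C_N\Big(\int G^2K_n\Big)^{1/2},$$
*where $C_N$ does not depend on $\mathcal D$ or $n$.*

*Proof.* Both $\mathcal V'$ and $W\mathcal V'$ lie in $\mathcal V_n^\circ$. Insert $u=W\xi'$ in (2) and use $\|P_n^\circ\xi\|\le\|\xi\|$ to obtain the inequality.

Let $P'$ project on $\mathcal V'$, so that $P_n-P'$ has rank $2N+\ell$. The operator $(P_n-P')GP'$ has trace zero and Hilbert–Schmidt norm at most $(2N+\ell)^{1/2}\sup|G|$. Also $|\operatorname{tr}(P_n-P')T(G)|\le(2N+\ell)^{1/2}\|T(G)\|_2$. The moment bounds now follow from (3). ∎

The fact that rational multipliers act on polynomial spaces with bounded rank errors at every scale is also used by Breuer and Duits (2016).

## Appendix B. The Likelihood Away from the Aliases

Let $\bar\Theta$ be the closure of $\Theta$, keeping $0<\sigma<\infty$, and let $\mathcal Z=\{\vartheta\in\bar\Theta:f_\vartheta=f_0\}$.

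**Proposition B.1.** *Assume (A1), with arbitrary $p$ and $q$. For every neighborhood $U$ of $\mathcal Z$ there is $\gamma>0$ such that $\sup_{\Theta\setminus U}L_n\le-\gamma n$ with probability tending to one.*

*Proof.* Write $r=\tau r_1$ with $\tau=\sigma^2/\sigma_0^2$. The function $r_1$ is indexed by a compact set, $\int\log r_1=0$, and $\log r_1$ is uniformly bounded in every $L^j$, $j<\infty$. By (2), (4), (5) and Hölder's inequality, uniformly on $\Theta$,
$$-2L_n/n\ge\log\tau+\frac{Q(r_1)}{n\tau}-1-o_p(1).\tag{7}$$

Take an integer $b>\bar d-d_0$ and put $G=|\phi|^2|1-z|^{2b}$. For a fixed even trigonometric polynomial $Y$, let $W=GY$. Then $r_1G$, $W$ and $r_1W^2$ are jointly continuous in the frequency and the parameter, including on the boundary. They therefore form compact families in the supremum norm, and $W$ ranges over a bounded finite-dimensional set. Lemma A.2 with $\mathcal D=1$ gives, uniformly,
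$$Q(r_1)/n\ge\int(2W-r_1W^2)-o_p(1).$$

At a given parameter, let $Y$ approximate $\min\{1/(r_1G),M\}$ uniformly and let $M\to\infty$. By monotone convergence the integral approaches $\int1/r_1\in[1,\infty]$. By Jensen's inequality this exceeds one unless $r_1\equiv1$.

Thus each point with $r_1\not\equiv1$ has a neighborhood on which $Q(r_1)/n\ge1+\gamma'-o_p(1)$ for some $\gamma'>0$. There the right side of (7) is at least $\log(1+\gamma')-o_p(1)$ for all $\tau$. Each point with $r_1\equiv1$ has a neighborhood on which $Q(r_1)/n\ge1-\eta-o_p(1)$, with $\eta$ as small as we please. There the right side of (7) stays above a positive constant once $\tau$ is bounded away from one. A finite cover completes the proof. ∎

Outer functions are determined by their moduli. Hence a point of $\mathcal Z$ satisfies $\sigma=\sigma_0$ and $\theta\phi_0=(1-z)^{d-d_0}\theta_0\phi$, which forces $k=d-d_0$ to be an integer. By coprimality, $\phi$ and $\theta$ are the polynomials of $\vartheta_k$ multiplied by a common factor. Under (A2) that factor is constant, so under (A1)–(A3) we have $\mathcal Z=\{\vartheta_k:k\in\mathcal K\}$.

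## Appendix C. A Uniform Bound near an Alias

Fix $k\in\mathcal K$ and a small neighborhood $U_k$ of $\vartheta_k$ in $\Theta$. The vector $h=\nabla_\beta\log g_\beta|_{\beta=0}$ has components
$$1,\qquad -2\log|1-z|,\qquad 2\operatorname{Re}(z^j/\phi_0),\qquad 2\operatorname{Re}(z^j/\theta_0),\qquad j\ge1.$$
All but the first integrate to zero, and only the second is unbounded. A linear relation among the rest would give $A/\phi_0+A'/\theta_0=0$ for polynomials with $A(0)=A'(0)=0$. Then $A=\phi_0A''$ and $A'=-\theta_0A''$, which (A2) allows only for $A''=0$. So the components are linearly independent.

For small $\beta$, Taylor's theorem gives
$$g_\beta=1+\beta'h+\beta'h_1\beta+O(|\beta|^3e),\qquad \log g_\beta=\beta'h+\beta'h_1\beta-\tfrac12(\beta'h)^2+O(|\beta|^3e),\tag{8}$$
where $|h|^3+|h||h_1|\le Ce$.

**Proposition C.1.** *(a) For every $\eta>0$ there are $\gamma,M>0$ such that, for large $n$ and with probability at least $1-\eta$,*
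$$L_n\le-\gamma n(|\beta|^2+|c|)\quad\text{at all points of }U_k\text{ with }|\beta|^2+|c|\ge M/n .$$

*(b) For every fixed $M$, uniformly on $|\beta|^2+|c|\le M/n$,*
$$2L_n\le-\log\|T(r)\|+O_p(1)\le O_p(1).$$

*Proof.* Let $s$ be a small power of $1/2$ with $ns^2\ge1$, and consider points with $|\beta|^2+|c|\le s^2$. Write
$$\beta=sb,\qquad c=s^2\tilde c,\qquad v=\nu/s^2,\qquad \chi=(1+v^2)^{-1},\qquad \rho=\rho_c(\nu)=\rho_{\tilde c}(v).$$

*Step 1: test functions.* Let $A_{\tilde c}=\prod_j\{1+(\tilde c_j^2-1)\chi\}$. Then $\rho=A_{\tilde c}/A_0$ if $k\ge0$, and $\rho=A_0/A_{\tilde c}$ if $k<0$. Let $G$ be the denominator, and put $w=GY(\chi)$ for a polynomial $Y$ with $Y(0)=1$. Both $w-1$ and $\rho w^2-1=A_0A_{\tilde c}Y^2-1$ are polynomials in $\chi$ without constant term. Define
$$\mathcal I(\tilde c,Y)=\frac1{2\pi}\int_{\mathbb R}(\log\rho+2w-\rho w^2-1)\,dv .$$
This is continuous in $\tilde c$, including where real parts vanish, because $\int\log\rho\,dv=\pm2\pi\sum_j\operatorname{Re}\tilde c_j$.

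By the Weierstrass theorem, $(Y-1)/\chi$ can approximate $[\min\{1/(\rho G),M\}-1]/\chi$ uniformly on $0\le\chi\le1$, for any $M>1$. Letting $M\to\infty$, monotone convergence gives
$$\sup_Y\mathcal I(\tilde c,Y)\ge\frac1{2\pi}\int_{\mathbb R}(\log\rho+1/\rho-1)\,dv .$$
The right side is nonnegative, and it is positive unless $\tilde c=0$.

Next choose a vector $\tilde h$ of even trigonometric polynomials so close to $h$ in $L^2$ that
$$\mathcal J(b)=\int\Big[\tfrac12(b'h)^2-\{b'(h-\tilde h)\}^2\Big]$$
is positive definite. By compactness there are $\gamma>0$ and a finite list of polynomials $Y$ such that
$$\max_Y\{\mathcal J(b)+\mathcal I(\tilde c,Y)\}\ge4\gamma\qquad\text{whenever }\tfrac14\le|b|^2+|\tilde c|\le1.\tag{9}$$
We use the test functions $W=w(1-\beta'\tilde h)$, with $Y$ in this list. Since
$$\chi=\frac{s^4|1+z|^2}{s^4|1+z|^2+4|1-z|^2},$$
Lemma A.2 applies to all of them with one denominator $\mathcal D$ and with $N$ independent of $s$ and $n$.

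*Step 2: fluctuations.* We have
$$\Psi=2w(1-\beta'\tilde h)-\rho w^2g_\beta(1-\beta'\tilde h)^2-1 .$$
Using (8) and $|w-1|+|\rho w^2-1|\le C\chi$, we obtain
$$\Psi=-\beta'h+\beta'h_2\beta+(2w-\rho w^2-1)+O(s^3e+s\chi e),$$
where $h_2$ is fixed and $|h_2|\le Ce$. Adding $\log r$ gives
$$\Psi+\log r=\tfrac12(\beta'h)^2-\{\beta'(h-\tilde h)\}^2+(\log\rho+2w-\rho w^2-1)+O(s^3e+s\chi e).\tag{10}$$
By (5) with $\kappa=s^2$, we have $\int\chi K_n\le Cns^2$ and $\int\chi eK_n\le Cns^{2-2\iota}$.

Apart from the remainder, $\Psi$ is a combination with bounded coefficients of finitely many nonrandom functions, namely the entries of $sh$ and $s^2h_2$ and positive powers of $\chi$. Each has $\int G^2K_n\le Cns^2$. Likewise $W$ is a bounded combination of finitely many uniformly bounded functions. Apply the moment bounds of Lemma A.2 to each of these functions, and bound the remainder by integrating its envelope against $|\xi'|^2+K_n$. This gives a random variable $\mathcal E_s\ge0$ such that, simultaneously for all points and all $Y$ under consideration,
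$$Q(r)-\|P_n^\circ\xi\|^2\ge\int\Psi K_n-\mathcal E_s,\qquad \mathbb E\,\mathcal E_s\le C(s\sqrt n+ns^{5/2}).\tag{11}$$

*Step 3: drift.* As $s\to0$ and $ns^2\to\infty$, we have uniformly
$$\int(\Psi+\log r)K_n=ns^2\{\mathcal J(b)+\mathcal I(\tilde c,Y)+o(1)\}.$$
For the quadratic terms in (10) this follows from (6), and the remainder contributes $O(ns^{5/2})$. For the other term, substitute $d\lambda=s^2dv/(1+s^4v^2/4)$. The weight $K_n/\{n(1+s^4v^2/4)\}$ tends to one at each $v\ne0$ and is at most $C(1+|v|^{-2\delta_+})$. The integrand is uniformly $O(v^{-2})$ for $|v|\ge2$, and it is uniformly bounded in $L^j[-2,2]$ for every finite $j$. Since $2\delta_+<1$, Hölder's inequality and dominated convergence give the claim.

*Step 4: proof of (a).* Combine (2), (4), (9) and (11). For $s\le s_0$ and $ns^2\ge M$, with $s_0$ small and $M$ large,
$$-2L_n\ge3\gamma ns^2-\mathcal E_s\qquad\text{on }s^2/4\le|\beta|^2+|c|\le s^2 .$$
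Markov's inequality gives $P(\mathcal E_s>\gamma ns^2)\le C\{(ns^2)^{-1/2}+s^{1/2}\}$. The sum over these dyadic values of $s$ is at most $C(M^{-1/2}+s_0^{1/2})$, which can be made smaller than $\eta/2$. Proposition B.1 covers the rest of $U_k$ after decreasing $\gamma$.

*Step 5: proof of (b).* We may assume $M\ge1$ and take $M\le ns^2<4M$. Then (10) and (11) give
$$Q(r)-\|P_n^\circ\xi\|^2\ge-\int K_n\log g_\beta-O_p(1).$$
Let $e_1$ be a leading unit eigenvector of $T(r)$, and apply Jensen's inequality only to the other eigenvectors. We have $\int K_n|\log\rho|=O(1)$, and $\int|e_1|^2|\log g_\beta|=O(sn^\iota)$ by (6). Hence
$$\log\det T(r)\ge\log\|T(r)\|+\int(K_n-|e_1|^2)\log r\ge\log\|T(r)\|+\int K_n\log g_\beta-O(1).$$
Adding the two bounds proves the first inequality. The second holds because (4) gives $\log\|T(r)\|\ge n^{-1}\int K_n\log r=o(1)$. ∎

## Appendix D. The Local Limit

From now on $L_n(t,c)$ is the value of $L_n$ at the point of $U_k$ with coordinates $(t/\sqrt n,c/n)$, and $g=g_{t/\sqrt n}$. Put
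$$\Delta_n=\frac{\langle\xi,T(h)\xi\rangle-\operatorname{tr}T(h)}{2\sqrt n},\qquad \Gamma=\frac12\int hh',\qquad D_{n,k}=2\sup_cL_n(0,c).$$

**Proposition D.1.** *Uniformly for bounded $t$,*
$$\sup_cL_n(t,c)=t'\Delta_n-\tfrac12t'\Gamma t+\tfrac12D_{n,k}+o_p(1).$$
*We have $\Delta_n=O_p(1)$ and, jointly over $k$, $D_{n,k}\Rightarrow D_k<\infty$. The components of $\Delta_n$ other than the first converge jointly with these to a centered normal vector, independent of $\xi_\infty$, whose covariance is the corresponding block of $\Gamma$. For Gaussian errors this holds for all components.*

*Moreover, $L_n(t,c)=O_p(1)$ uniformly for bounded $t$ and $c$ in a compact subset of $\mathcal C_k$. For fixed $t$ and $c$, $L_n(t,c)-t'\Delta_n+\frac12t'\Gamma t\Rightarrow\Lambda_k(c)$ jointly with the above.*

*Proof. Step 1: the regular factor.* Let $L_n^{\rm reg}(t)$ be defined by (2) with $r=g$, and put $X=T(g)-I$. By (6) and (8),
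$$X=n^{-1/2}T(t'h)+n^{-1}T(t'h_1t)+O(n^{\iota-3/2})$$
in operator norm, so $\|X\|=O(n^{\iota-1/2})$. Expand the logarithm and the inverse in (2) to second order. The remainder is $O\{\|X\|^3(n+\|\xi\|^2)\}=o_p(1)$. Replacing $\mathcal V_n^\circ$ by $\mathcal V_n$ changes the coefficient operators by operators of bounded rank and vanishing norm. By (3) and (6),
$$L_n^{\rm reg}(t)=t'\Delta_n-(4n)^{-1}\operatorname{tr}T(t'h)^2+o_p(1).$$

Let $\Pi_n$ project on $\mathcal P_n$. Since $\psi_0$ is outer, for each $\eta>0$ there is a polynomial $a$ with $\|a\psi_0-1\|\le\eta$. So all but boundedly many of $1,z,\dots,z^{n-1}$ lie within $\eta$ of $\mathcal V_n$, and
$$\|P_n-\Pi_n\|_2^2=2\|(I-P_n)\Pi_n\|_2^2=o(n).$$
By (6), we may replace $h$ by trigonometric polynomials with the same integrals, and then $P_n$ by $\Pi_n$. The resulting error in $n^{-1/2}T(h)$ is arbitrarily small in Hilbert–Schmidt norm. Therefore
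$$L_n^{\rm reg}(t)=t'\Delta_n-\tfrac12t'\Gamma t+o_p(1).$$
Up to errors of arbitrarily small variance, the first component of $\Delta_n$ is a normalized sum of the $\varepsilon_i^2-1$. The others are normalized sums of products $\varepsilon_i\varepsilon_{i-j}$ over finitely many lags $j\ge1$.

*Step 2: convergence of the spaces.* Put $\omega=n\nu$ and identify $u(\lambda)$ with
$$n^{-1/2}(1+\omega^2/4n^2)^{-1/2}\,u\{2\arctan(\omega/2n)\}.$$
This is an isometry into $L^2(\mathbb R,d\omega/2\pi)$, and $r$ becomes $g\rho_c(\omega)$. For $u$ in $\mathcal V_n$ or $V_\delta$, write $u=(-i\omega)^{-\delta}F_u$. We claim:

(i) If $u_n\in\mathcal V_n$ converges weakly to $u$, then $u\in V_\delta$ and $F_{u_n}\to F_u$ locally uniformly in $\mathbb C$.

(ii) Every $u\in V_\delta$ is a norm limit of elements $u_n\in\mathcal V_n$.

For (i), write $u_n=\psi_0a_n$ before rescaling, and put $G_n(\zeta)=n^{\delta-1/2}a_n(e^{i\zeta/n})$. Lemma A.1 and periodicity give $|G_n(\zeta)|\le C(1+|\zeta|)^{1/2}$ on $\mathbb R$. So the $G_n$ are Fourier transforms of measures on $[0,1]$ that are bounded in the Sobolev space of order $-2$. Along a subsequence these converge weakly to a distribution supported on $[0,1]$, and the transforms converge locally uniformly in $\mathbb C$. Also
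$$F_{u_n}(\omega)=\{\sigma_0\theta_0(1)/\phi_0(1)+o(1)\}\,G_n(\omega+o(1))$$
locally uniformly. Thus $F_u$ is the transform of a distribution supported on $[0,1]$. Contracting its support toward $1/2$ and then mollifying approximates $u$ in $L^2$, so $u\in V_\delta$.

For (ii), it suffices to treat $F_u=\hat a$ with $a\in C_c^\infty(0,1)$. Take $a_n$ proportional to $\sum_ja(j/n)z^j$. Riemann sums give local convergence. Summation by parts gives $|G_n(\zeta)|\le C_N(1+|\zeta|)^{-N}$ for $|\zeta|\le\pi n$ and every $N$, which controls the tails.

Claims (i) and (ii) imply that $P_n$ converges strongly to the projection $P$ on $V_\delta$. In the same way $P_n^\circ$ converges strongly to the projection $P^\circ$ on $V_{\delta-\ell}$.

*Step 3: the low frequencies.* Fix $M$. Let $\mathcal G$ be the direct sum of the Sobolev space $H^1[-2M,2M]$ and $L^2(|\omega|>2M)$. Define
$$\mathsf A_nu=\big(F_{P_nu},\ |\omega|^{-3/4}P_nu\big)\in\mathcal G,$$
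and define $\mathsf A$ in the same way with $P$.

If $u_n\to u$ weakly, then $P_nu_n\to Pu$ weakly. By (i), the functionals $u\mapsto F_{P_nu}(\omega)$ and $u\mapsto F'_{P_nu}(\omega)$ therefore converge along all weakly convergent sequences. Hence they converge in norm, locally uniformly in $\omega$. For $|\omega|>2M$, Lemma A.1 bounds the norm of $u\mapsto(P_nu)(\omega)$ by a constant, and $|\omega|^{-3/2}$ is integrable there. It follows that $\|\mathsf A_n-\mathsf A\|_2\to0$ and $\|\mathsf A_nP_n^\circ-\mathsf AP^\circ\|_2\to0$.

The vector $\zeta_n=\mathsf A_nP_n^\circ\xi$ is thus tight in $\mathcal G$. Each of its coordinates is $\langle\xi,u_n\rangle$ for a sequence $u_n$ that converges in norm after rescaling. Before rescaling, $u_n$ concentrates on $|\lambda|=O(1/n)$. So $\int|u_n|\to0$, and its largest Fourier coefficient tends to zero. The martingale central limit theorem gives $\zeta_n\Rightarrow\zeta=\mathsf AP^\circ\xi_\infty$, jointly with the sums of lagged products in Step 1. The limits are independent because linear forms are uncorrelated with lagged products. For Gaussian errors the same applies to the sum of the $\varepsilon_i^2-1$.

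*Step 4: compactness.* For $|c|\le M$, let $\mathsf M_{n,t,c}$ be the operator on $\mathcal G$ with quadratic form
$$(F,u)\mapsto\int_{|\omega|\le2M}|F|^2g(\rho_c-1)|\omega|^{-2\delta}\frac{d\omega}{2\pi}+\int_{|\omega|>2M}|u|^2g(\rho_c-1)|\omega|^{3/2}\frac{d\omega}{2\pi}.$$
Let $\mathsf M_c$ be the same with $g=1$. Then
$$T(r)=T(g)+\mathsf A_n^*\mathsf M_{n,t,c}\mathsf A_n,\qquad R_c=I+\mathsf A^*\mathsf M_c\mathsf A .$$
In particular $R_c-I$ is trace class. If $t$ is bounded and $c$ lies in a compact subset of $\mathcal C_k$, then $\mathsf M_{n,t,c}-\mathsf M_c\to0$ uniformly and $\|T(r)\|$ is bounded.

More generally, consider the set
$$\mathcal B_n=\{(t,c):\ |t|\le M,\ |c|\le M,\ \|T(r)\|\le M'\}.$$
We claim that along any sequence in $\mathcal B_n$, a subsequence of $\mathsf M_{n,t_n,c_n}$ converges in norm to some $\mathsf M$ in the closure of $\{\mathsf M_c:c\in\mathcal C_k\}$, and that $I+\mathsf A^*\mathsf M\mathsf A$ is invertible.

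Assume $c_n\to c$. The multipliers on $|\omega|>2M$ converge uniformly. On $[-2M,2M]$, the function $g|\omega|^{-2\delta}$ converges in $L^1$, and the measures $g\rho_{c_n}|\omega|^{-2\delta}d\omega$ have bounded mass. To see the latter, test $T(r)$ on a sequence from (ii) for which $\hat a$ has no zero in that interval. By Fatou's lemma, $\rho_c$ has no nonzero real pole. The measures therefore converge weakly, along a subsequence, to $\rho_c|\omega|^{-2\delta}d\omega$ plus an atom of some size $\tau\ge0$ at the origin. The unit ball of $H^1$ is equicontinuous, so the operators converge in norm.

If $k>0$, then $\tau=0$ by dominated convergence, because $\delta+k<1/2$. If $k<0$ and at most one entry of $c$ vanishes, then $\rho_{c_n}$ is uniformly bounded near the origin, and again $\tau=0$. In both cases $\mathsf M$ is a limit of operators $\mathsf M_{c'}$ with $c'\in\mathcal C_k$.

If $k<0$ and two entries vanish, any $\tau>0$ can also be produced with $g=1$. Replace those entries by $\gamma\pm i\omega_0$ and let $\omega_0\to0$. The mass of $|\omega|\le2\omega_0$ tends to infinity as $\gamma\to0$ and is $o(1)$ at $\gamma=\omega_0$, so we can choose $\gamma$ to make it $\tau$. Outside that interval the new factor is bounded and tends to one. Any remaining zero entries are approximated by positive numbers.

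Finally, $I+\mathsf A^*\mathsf M\mathsf A$ is a compact perturbation of the identity on $V_\delta$. Its quadratic form is at least $\int\rho_c|u|^2d\omega/2\pi$, which is positive for $u\ne0$. So it is invertible, as is its compression to $V_{\delta-\ell}$. This proves the claim.

*Step 5: separating the two factors.* Put $\mathsf S=\mathsf A\mathsf A^*$, $\mathsf S^\circ=\mathsf AP^\circ\mathsf A^*$ and
$$2\Phi(\mathsf M,\zeta)=-\log\det(I+\mathsf M\mathsf S)+\langle\zeta,(I+\mathsf M\mathsf S^\circ)^{-1}\mathsf M\zeta\rangle .$$
The Sylvester and Woodbury identities give $\Phi(\mathsf M_c,\zeta)=\Lambda_k(c)$. They also show that $L_n(t,c)-L_n^{\rm reg}(t)$ is given by the same formula with $\mathsf M=\mathsf M_{n,t,c}$ and with $\mathsf S,\mathsf S^\circ,\zeta$ replaced by
$$\mathsf A_nT(g)^{-1}\mathsf A_n^*,\qquad \mathsf A_nT^\circ(g)^{-1}P_n^\circ\mathsf A_n^*,\qquad \mathsf A_nT^\circ(g)^{-1}P_n^\circ\xi,$$
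where $T^\circ$ denotes compression to $\mathcal V_n^\circ$.

The first two converge in trace norm. The third is $\zeta_n+o_p(1)$, uniformly for bounded $t$. Indeed,
$$T^\circ(g)^{-1}=I-n^{-1/2}T^\circ(t'h)+O(n^{2\iota-1}),$$
while $\|\mathsf A_nT^\circ(h_i)P_n^\circ\xi\|=O_p(n^\iota)$ for each component $h_i$ and $\|\xi\|=O_p(\sqrt n)$. The formula is continuous at all the limit points in Step 4. Hence, uniformly on $\mathcal B_n$,
$$L_n(t,c)=t'\Delta_n-\tfrac12t'\Gamma t+\Phi(\mathsf M_{n,t,c},\zeta_n)+o_p(1).\tag{12}$$
This proves the last two assertions of the proposition.

*Step 6: the supremum.* For a finite set $\mathcal C'\subset\mathcal C_k$, the variable $2\max_{\mathcal C'}\Lambda_k$ is the weak limit of variables bounded by $D_{n,k}$. By Proposition C.1, $D_{n,k}$ is bounded above in probability. So $D_k<\infty$ almost surely. Given $\eta>0$, we can then choose $\mathcal C'$ with $\max_{\mathcal C'}\Lambda_k\ge D_k/2-\eta$ with probability at least $1-\eta$.

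For bounded $t$, the supremum over $c$ is bounded below in probability by (12). By both parts of Proposition C.1, we can choose $M$ and $M'$ so that, with probability at least $1-\eta$, restricting $c$ to $\mathcal B_n$ does not change these suprema.

Now take a Skorokhod representation in which $\zeta_n\to\zeta$ almost surely. By Step 4 and continuity, for large $n$ and uniformly in $t$,
$$\max_{\mathcal C'}\Lambda_k-\eta\ \le\ \sup_{c:(t,c)\in\mathcal B_n}\Phi(\mathsf M_{n,t,c},\zeta_n)\ \le\ D_k/2+\eta .$$
Since $\eta$ is arbitrary, the expansion of $\sup_cL_n(t,c)$ and the convergence of $D_{n,k}$ follow. The convergence is joint because the same $\zeta_n$ serves for all $k$. ∎

## Appendix E. Proofs of the Main Results

**Proof of Theorem 2.1.** By Proposition B.1, a maximizer lies in $\bigcup_kU_k$ with probability tending to one. By Propositions C.1 and D.1, a maximizer over $U_k$ has $t=\Gamma^{-1}\Delta_n+o_p(1)$, and
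$$2\sup_{U_k}L_n=\Delta_n'\Gamma^{-1}\Delta_n+D_{n,k}+o_p(1).$$
Here $\Delta_n$ and $\Gamma$ refer to the reduced model at $k$. The matrix $\Gamma$ is block diagonal, and the variance component contributes the same amount for every $k$.

Let $\mathcal T_j$ be the span of the remaining components of $h$ in the model with $j$ redundant coefficients, with inner product $\frac12\int uv$. The spaces $\mathcal T_0\subset\dots\subset\mathcal T_J$ increase by one dimension at a time, and the alias $k$ uses $\mathcal T_{J-|k|}$. The limit of the scores is a Gaussian white noise on $\mathcal T_J$. For $i\ge1$, let $Z_i$ be its value at a unit vector of $\mathcal T_i\ominus\mathcal T_{i-1}$. Up to a term common to all $k$, the last display converges to $D_k+\sum_{i=1}^{J-|k|}Z_i^2$. Ties have probability zero, since any two of these variables differ by a sum containing an independent $Z_i^2$. Thus $\hat k\Rightarrow k^*$.

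In the model with $j$ redundant coefficients, the $d$ component of $\Gamma^{-1}\Delta_n$ converges to the value of the noise at the vector $\tau_j\in\mathcal T_j$ dual to the score of $d$. We have $\|\tau_j\|^2=v_0^2+\dots+v_j^2$, and $\tau_{j-1}$ is the projection of $\tau_j$ on $\mathcal T_{j-1}$. Let $Z_0$ be the value of the noise at $\tau_0/\|\tau_0\|$. After a choice of signs, the value at $\tau_j$ is $\sum_{i=0}^jv_iZ_i$. This proves the joint limit.

Suppose that $\mathcal K\ne\{0\}$. The event $Z_J^2>\max_kD_k$ has positive probability and implies $k^*=0$. Also, $\mathcal K$ contains $1$ or $-1$. Fix a real $c>0$.

- If $1\in\mathcal K$, then $R_c^\circ-I$ is positive and nonzero, so $\Lambda_1(c)$ is unbounded above.
- If $-1\in\mathcal K$, then $-\log\det R_c>0$. The subtracted term is a summable positive combination of independent $\chi^2_1$ variables, so it is arbitrarily small with positive probability.

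In either case $P(D_{\pm1}>Z_J^2)>0$. If $J\ge2$, we require in addition that $Z_{J-1}^2>\max_kD_k$. The resulting event has positive probability and implies $|k^*|=1$. ∎

**Proof of Theorem 2.2.** (a) The penalty is bounded above on $\Theta$ and continuous at $\vartheta_0$. On $U_k$ with $k\ne0$, we have $\phi(1)\theta(1)\le C|c|$ in the unscaled coordinates. By Proposition C.1, the penalized value of $L_n$ there is at most $-\log n+O_p(1)$. Together with Proposition B.1, this places the maximizer in $U_0$. There Propositions C.1 and D.1 give $t=\Gamma^{-1}\Delta_n+o_p(1)$.

(b) Let $N$ be the dimension of $\Theta$. The vector $\beta$ has dimension $N-|k|$. Together with the elementary symmetric functions of the unscaled $c$, it forms a smooth chart at $\vartheta_k$. In this chart, $\{|c|\le\kappa\}$ has volume proportional to $\kappa^{|k|(|k|+1)/2}$. Proposition C.1 therefore bounds the prior integral of $e^{L_n}$ over $U_k$ by
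$$O_p\big(n^{-(N-|k|)/2-|k|(|k|+1)/2}\big)=O_p\big(n^{-N/2-k^2/2}\big).$$
The uniform bound on compact sets in Proposition D.1 gives a lower bound of the same order. By Proposition B.1, the rest of $\Theta$ contributes an exponentially small amount. On $U_0$, Proposition C.1 supplies an integrable envelope for the quadratic expansion, which gives the normal approximation in total variation.

(c) Each window contains at most one point of $d_0+\mathcal K$ once its center is close to that set. Let $t_d$ denote the $d$ component of $t$. Profiling the expansion in Proposition D.1 shows that the first statistic defining $\mathcal S_n$, evaluated at $d_0+k+t_d/\sqrt n$, equals
$$\{(\Gamma^{-1}\Delta_n)_d-t_d\}^2/(\Gamma^{-1})_{dd}+o_p(1).\tag{13}$$
The second statistic is $O_p(1)$ at such points. Taking $k=0$ and $t_d=0$ gives the coverage of $d_0$. By Proposition B.1, the second constraint confines $\mathcal S_n$ to within $o_p(1)$ of $d_0+\mathcal K$. By Proposition C.1, the first constraint improves this to $O_p(n^{-1/2})$.

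For Gaussian errors, the log-likelihood ratio of a sequence in (c) is $L_n(t,c)$ computed with $\ell=0$. By Proposition D.1 it converges to
$$t'\Delta-\tfrac12t'\Gamma t+\Lambda_k(c),$$
where $\Delta\sim N(0,\Gamma)$ is independent of $\Lambda_k(c)$. Diagonalizing $R_c$ shows that $\mathbb Ee^{\Lambda_k(c)}=1$ when $\ell=0$. The sequence is therefore contiguous, and Le Cam's third lemma gives $\Delta_n\Rightarrow N(\Gamma t,\Gamma)$ along it. By contiguity (13) remains valid, so its limit is again $\chi^2_1$. ∎

**Proof of Proposition 3.1.** If $p<p_0$, then $\mathcal Z$ is empty, and Proposition B.1 excludes that order under both criteria. If $p\ge p_0$, then $\sup L_n=O_p(1)$, so BIC selects $p_0$.

Under AIC, up to a common term, the order $p$ with alias $k$ has limiting criterion
$$D_k+\sum_{i=1}^{p-p_0-|k|}Z_i^2-2(p-p_0).$$
For $k=-1$ we have $R_c\le I$, so $\det R_c\le\langle u,R_cu\rangle$ for any unit vector $u$. This tends to zero as $c\to\infty$. The argument used for Theorem 2.1 then gives $P(D_{-1}>2)>0$. On the event that $D_{-1}>2$ and $\sum_{i=1}^{p_{\max}-p_0}Z_i^2<2$, the pair $(p_0+1,-1)$ has a positive criterion and no pair with $k=0$ does. ∎

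**Proof of Proposition 3.2.** Here $\mathcal Z$ consists of a ridge with $d=d_0$ and at most two isolated points $\vartheta_{\pm1}$. The reduced models at $\vartheta_{\pm1}$ satisfy (A2). The proof of Proposition C.1 applies there unchanged and bounds $L_n$ near those points by $O_p(1)$.

On the ridge, the likelihood ratio diverges by the mechanism of Hartigan (1985). For fixed $0<\alpha<1$, take
$$\phi=\phi_0\cdot(1-\alpha z),\qquad \theta=\theta_0\cdot(1-\alpha z+tz/\sqrt n).$$
Step 1 of Appendix D applies to this family, with $h=2\operatorname{Re}\{z/(1-\alpha z)\}$. Hence $2\sup L_n$ is asymptotically at least the maximum of $X_\alpha^2$ over any finite set of values of $\alpha$, where the $X_\alpha$ are jointly standard normal with correlations
$$\frac{\sqrt{(1-\alpha^2)(1-\alpha'^2)}}{1-\alpha\alpha'} .$$
We can choose arbitrarily many values of $\alpha$ with arbitrarily small correlations, so $\sup L_n\to\infty$ in probability. By Proposition B.1 the maximizer approaches the ridge, and $\hat d\to d_0$ in probability. ∎
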